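\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\ex{\mathrm{ex}}
\def\Fkr{F_{k,r}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}

\title{A Short Proof of the Decomposition Theorem for $(k,r)$-Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\phi(n,H)$ be the least number of parts that suffices to split the edges of any $n$-vertex graph into copies of $H$ and single edges. A conjecture of Pikhurko and Sousa says that $\phi(n,H)$ equals the Tur\'an number $\ex(n,H)$ when $\chi(H)\ge3$ and $n$ is large. Hou, Qiu and Liu proved this for the $(k,r)$-fan, the union of $k$ copies of $K_r$ that share one vertex and are otherwise disjoint. They also showed that only the extremal graphs for the fan need that many parts. We give a short proof of both statements by deleting one vertex at a time. It uses neither stability nor the value of the Tur\'an number of the fan, and it quotes only Tur\'an's theorem.
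\end{abstract}

\section{Introduction}

Graphs are finite and simple. For a graph $G$ we write $e(G)$, $\delta(G)$ and $\chi(G)$ for its number of edges, minimum degree and chromatic number. The neighborhood and the degree of a vertex $v$ are $N(v)$ and $\deg_G(v)$. A {\em clique} is a set of pairwise adjacent vertices, possibly empty, and an {\em $s$-clique} is a clique of size $s$. We say that $x$ {\em misses} $y$ if $xy$ is not an edge. In particular, every vertex misses itself.

The {\em Tur\'an graph} $T_{n,s}$ is the complete $s$-partite graph on $n$ vertices whose part sizes differ by at most one. The {\em $(k,r)$-fan} $\Fkr$ is obtained by joining a vertex, its {\em center}, to all vertices of $k$ disjoint copies of $K_{r-1}$. The largest number of edges in an $H$-free graph on $n$ vertices is $\ex(n,H)$, and the $H$-free graphs that reach it are the {\em extremal graphs for $H$}. An {\em $H$-decomposition} of $G$ splits $E(G)$ into copies of $H$ and single edges. We write $\phi(G,H)$ for the least possible number of parts, and $\phi(n,H)$ for the maximum of $\phi(G,H)$ over all graphs $G$ on $n$ vertices. An $H$-free graph can only be split into single edges, so $\phi(n,H)\ge\ex(n,H)$.

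Equality was proved for $H=K_3$ by Erd\H{o}s, Goodman and P\'osa~\cite{EGP}, and for larger complete graphs by Bollob\'as~\cite{Bol}. Pikhurko and Sousa suggested that it holds much more widely.

\begin{conj}[\cite{PS}]\label{conj}
If $\chi(H)\ge3$, then $\phi(n,H)=\ex(n,H)$ for every sufficiently large $n$.
\end{conj}

They showed that the two sides differ by $o(n^2)$, and Allen, B\"ottcher and Person~\cite{ABP} lowered this to $O(n^{2-\alpha})$ with $\alpha=\alpha(H)>0$. After work of Sousa on special cases such as clique-extensions~\cite{Sousa}, \"Ozkahya and Person~\cite{OP} settled the conjecture for every $H$ that has an edge whose removal lowers the chromatic number. A fan with $k\ge2$ has no such edge. Liu and Sousa~\cite{LS} dealt with $F_{k,3}$, and Hou, Qiu and Liu dealt with all fans~\cite{HQL} and later with intersecting odd cycles~\cite{HQL2}. Our subject is their theorem on fans.

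\begin{thm}[\cite{HQL}]\label{main}
Let $k\ge2$ and $r\ge3$. There is an $n_1=n_1(k,r)$ such that $\phi(n,\Fkr)=\ex(n,\Fkr)$ whenever $n\ge n_1$. For such $n$, a graph $G$ on $n$ vertices has $\phi(G,\Fkr)=\ex(n,\Fkr)$ if and only if it is an extremal graph for $\Fkr$.
\end{thm}

The only earlier proof that we know is the one in~\cite{HQL}, which develops the method of~\cite{LS}. It rests on the stability lemma of~\cite{OP}, the exact value of $\ex(n,\Fkr)$ found by Chen, Gould, Pfender and Wei~\cite{CGPW}, and a theorem of Chv\'atal and Hanson~\cite{CH}. It then packs fans into an almost $(r-1)$-partite graph by two separate arguments, according to the number of edges inside the parts. The proof below needs none of these three results and no vertex partition of the graph. Its only outside ingredient is Tur\'an's theorem~\cite{Turan}: {\em for $s\ge2$, a graph with $n$ vertices and more than $(1-\frac1{s-1})\frac{n^2}2$ edges has an $s$-clique.}

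Several of the ideas are classical. Removing a vertex after covering its edges with the help of disjoint cliques in its neighborhood goes back to~\cite{EGP,Bol}; see also~\cite{Sousa}. Tracking a nonincreasing integer excess is in the spirit of Simonovits's progressive induction~\cite{Sim}, and vertices of small degree are also removed as a first step in~\cite{ABP,HQL}. The exchange in Lemma~\ref{cheap} is of a kind familiar from clique tilings, and gives a weak form of a bound that follows from the Hajnal--Szemer\'edi theorem~\cite{HS}. What lets these ideas work for fans is Claim~\ref{keep}: in a large graph that maximizes $\phi(G,\Fkr)$, no vertex of minimum degree is adjacent to the center of a copy of $\Fkr$.

Section 2 contains four lemmas, and Section 3 derives Theorem~\ref{main} from them. A closing remark shows that $n_1$ can be taken polynomial in $k$ and $r$.

\section{Lemmas}

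Fix $k\ge2$ and $r\ge3$. Put $s=r-1$ and $F=\Fkr$, and shorten $\phi(G,F)$ and $\phi(n,F)$ to $\phi(G)$ and $\phi(n)$. A vertex $v$ is the center of a copy of $F_{t,r}$ exactly when $N(v)$ contains $t$ disjoint $s$-cliques. Let
$$d_n=\left\lfloor\frac{(s-1)n}{s}\right\rfloor=n-\left\lceil\frac ns\right\rceil=e(T_{n,s})-e(T_{n-1,s}).$$
Throughout this section $G$ has $n$ vertices. If $\delta(G)\ge d_n$, then each vertex misses at most $\lceil n/s\rceil$ vertices. Multiplying $\lceil n/s\rceil\le (n-1)/s+1$ by $s-1$ and rounding down gives
\begin{equation}\label{round}
(s-1)\lceil n/s\rceil<d_{n-1}+s.
\end{equation}

The {\em cost} $c(v)$ of a vertex $v$ is the least number of edge-disjoint subgraphs of $G$, each a single edge or a copy of $F$, that together contain all edges at $v$.

\begin{lem}\label{cost}
Every vertex $v$ satisfies $\phi(G)\le\phi(n-1)+c(v)$ and $c(v)\le\deg_G(v)$. If $v$ lies in a copy of $F$, then $c(v)<\deg_G(v)$. If it is the center of that copy, then $c(v)\le\deg_G(v)-ks+1$.
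\end{lem}
\begin{proof}
Once the edges of the $c(v)$ subgraphs are removed, $v$ is isolated, so the remaining edges split into at most $\phi(n-1)$ parts. The edges at $v$ can always be taken singly. A copy of $F$ through $v$ replaces at least $s\ge2$ of them by one part, and it replaces $ks$ of them if $v$ is its center.
\end{proof}

The next two lemmas produce fans, first at a given vertex and then somewhere in the graph.

\begin{lem}\label{greedy}
Let $t\ge1$ and $\delta(G)\ge d_n$. If $\deg_G(v)\ge d_{n-1}+ts$, then every neighbor $u$ of $v$ lies in a copy of $F_{t,r}$ with center $v$.
\end{lem}
\begin{proof}
Let $W$ be a set of at least $d_{n-1}+s$ vertices. By~(\ref{round}), any $s-1$ or fewer vertices have a common neighbor in $W$. So each vertex of $W$ extends greedily to an $s$-clique inside $W$. We can therefore remove $t$ disjoint $s$-cliques from $N(v)$ one after another, starting with one that contains $u$.
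\end{proof}

\begin{lem}\label{large}
Let $t\ge1$ and $n\ge2t^2s^4$. If $\delta(G)>d_n$, then $G$ contains $F_{t,r}$.
\end{lem}
\begin{proof}
Suppose not. For each vertex $v$, let $S(v)$ be the union of a maximal family of disjoint $s$-cliques in $N(v)$. Then $|S(v)|\le ts-1$, and $S(v)$ meets every $s$-clique in $N(v)$. The set
$$S^*(v)=S(v)\cup\bigcup_{w\in S(v)}S(w)$$
has fewer than $t^2s^2$ elements. Discard every edge $uv$ with $u\in S^*(v)$ or $v\in S^*(u)$. Since $\delta(G)>(1-\frac1s)n$, more than
$$\Big(1-\frac1s\Big)\frac{n^2}2-t^2s^2n\ \ge\ \Big(1-\frac1{s-1}\Big)\frac{n^2}2$$
edges remain. By Tur\'an's theorem, $G$ has an $s$-clique $Q$ such that $u\notin S^*(v)$ for all distinct $u,v\in Q$.

In $G$ each vertex misses fewer than $n/s$ vertices, so $Q$ has a common neighbor $w$. Choose $u\in Q\cap S(w)$ and $v\in Q\setminus\{u\}$. The $s$-clique $(Q\setminus\{v\})\cup\{w\}$ lies in $N(v)$ and hence meets $S(v)$. By the choice of $Q$ it can do so only in $w$. Thus $w\in S(v)$ and $u\in S(w)\subseteq S^*(v)$, a contradiction.
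\end{proof}

The last lemma says that the center of a large fan has small cost, however large its degree.

\begin{lem}\label{cheap}
If $\delta(G)\ge d_n$ and $v$ is the center of a copy of $F_{3ks,r}$, then $c(v)<d_n$.
\end{lem}
\begin{proof}
Among all families of disjoint cliques $Q_1,\dots,Q_t,Y$ in $N(v)$, with $t$ arbitrary, $|Q_i|=s$ and $0\le|Y|<s$, choose one that covers the most vertices. Then $t$ is the largest number of disjoint $s$-cliques in $N(v)$, so $t\ge3ks$. Moreover,
\begin{quote}
$(*)$ $N(v)$ does not contain $t$ disjoint $s$-cliques together with a clique of size $|Y|+1$ disjoint from them.
\end{quote}
Indeed, these would cover more vertices; if $|Y|+1=s$, the last clique counts as $Q_{t+1}$. Let $U$ be the set of uncovered vertices of $N(v)$. We first show that
\begin{equation}\label{left}
|U|+t\le(s-1)\lceil n/s\rceil.
\end{equation}
If $U=\emptyset$, this follows from $t\le n/s$. Otherwise let $X$ be a maximal clique in $U$, and fix $x\in X$. As $t$ is largest, $|X|<s$. Each vertex of $U$ misses a vertex of $X$, by the maximality of $X$, and a vertex of $Y$, by $(*)$.

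Next, there are at least two nonadjacent pairs between each $Q_i$ and $Y\cup\{x\}$. Suppose there is at most one. If $x$ misses a vertex of $Q_i$, let $z$ be that vertex. If not, let $z$ be a vertex of $Q_i$ that misses no vertex of $Y$; it exists because $s\ge2$. In both cases $(Q_i\setminus\{z\})\cup\{x\}$ and $Y\cup\{z\}$ are cliques, contrary to $(*)$.

So there are at least $2|U|+2t$ ordered pairs $(y,w)$ such that $y\in X\cup Y$ and $y$ misses $w$. There are at most $2(s-1)\lceil n/s\rceil$ such pairs, and~(\ref{left}) follows.

Grouping the $Q_i$ in sets of $k$ gives $\lfloor t/k\rfloor\le t/2$ edge-disjoint copies of $F$ with center $v$. They contain all edges at $v$ except at most $(k-1)s+|Y|+|U|<ks+|U|$. By~(\ref{round}) and~(\ref{left}) we have $|U|<d_n+s-t$. Hence
$$c(v)<\frac t2+ks+(d_n+s-t)=d_n+(k+1)s-\frac t2\le d_n,$$
since $t\ge3ks$ and $k\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

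Call a graph $G$ on $n$ vertices {\em optimal} if $\phi(G)=\phi(n)$. It is enough to show that every large optimal graph $G$ is $F$-free. For then
$$\ex(n,F)\le\phi(n)=\phi(G)=e(G)\le\ex(n,F),$$
so $\phi(n)=\ex(n,F)$ and $G$ is extremal for $F$. Conversely, every extremal graph $G$ has $\phi(G)=e(G)=\ex(n,F)$.

We will delete vertices of minimum degree from an optimal graph and see that the center of a copy of $F$ could never lose a neighbor. The first step is to find the increments of $\phi(n)$.

\begin{claim}\label{step}
There is an integer $N\ge18k^2s^6$ such that
\begin{equation}\label{rec}
\phi(n)=\phi(n-1)+d_n
\end{equation}
for all $n\ge N$.
\end{claim}
\begin{proof}
Let $G$ have $n\ge18k^2s^6$ vertices. Then
\begin{equation}\label{dich}
\delta(G)=d_n\quad\mbox{or}\quad c(v)<d_n\mbox{ for some vertex }v.
\end{equation}
For $\delta(G)<d_n$ this holds by Lemma~\ref{cost}. For $\delta(G)>d_n$ it holds by Lemma~\ref{large} with $t=3ks$, followed by Lemma~\ref{cheap}.

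In either alternative of~(\ref{dich}) some vertex has cost at most $d_n$, so $\phi(n)\le\phi(n-1)+d_n$ by Lemma~\ref{cost}. Thus the integers $\phi(n)-e(T_{n,s})$ are nonincreasing for $n\ge18k^2s^6$. They are nonnegative because $T_{n,s}$ is $F$-free. Hence they are eventually constant.
\end{proof}

\begin{claim}\label{opt}
Let $G$ be an optimal graph on $n\ge N$ vertices. Then
\begin{itemize}
\item[(a)] $\delta(G)=d_n$;
\item[(b)] if $\deg_G(u)=d_n$, then $u$ lies in no copy of $F$, and $G-u$ is optimal;
\item[(c)] the center of any copy of $F$ has degree at least $d_n+ks-1$.
\end{itemize}
\end{claim}
\begin{proof}
By~(\ref{rec}) and Lemma~\ref{cost}, every vertex has cost at least $d_n$. Now (a) follows from~(\ref{dich}), while (c) and the first part of (b) follow from Lemma~\ref{cost}. Finally, $\phi(G-u)\ge\phi(G)-d_n=\phi(n-1)$.
\end{proof}

\begin{claim}\label{keep}
Let $G$ be an optimal graph on $n>N$ vertices, let $v$ be the center of a copy of $F$, and let $\deg_G(u)=d_n$. Then $u$ is not adjacent to $v$.
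\end{claim}
\begin{proof}
By Claim~\ref{opt}(b), the graph $G-u$ is optimal and still contains this copy. So $\deg_{G-u}(v)\ge d_{n-1}+ks-1$ by Claim~\ref{opt}(c). If $u$ were adjacent to $v$, we would have $\deg_G(v)\ge d_{n-1}+ks$. Lemma~\ref{greedy} would then put $u$ in a copy of $F$, contrary to Claim~\ref{opt}(b).
\end{proof}

Set $n_1=2N$. Suppose that an optimal graph $G$ on $n\ge n_1$ vertices contains a copy of $F$, with center $v$. Repeatedly delete a vertex of minimum degree until $N$ vertices are left. By Claims~\ref{opt} and~\ref{keep}, at each step the graph stays optimal, the copy survives, and $v$ keeps all its neighbors. Therefore $\deg_G(v)<N$. But $\deg_G(v)\ge d_n\ge\lfloor n/2\rfloor\ge N$. This contradiction proves Theorem~\ref{main}. \qed

\bigskip
\noindent{\bf Remark.} Claim~\ref{step} gives no bound on $N$, and the theorem asks for none. An explicit $n_1$ follows if we also quote~\cite[Theorem~2]{CGPW}, by which $\ex(n,F)-e(T_{n,s})$ is constant for $n\ge M=16k^3r^8$. By the proof of Claim~\ref{step}, the nonnegative integers $D(n)=\phi(n)-\ex(n,F)$ are then nonincreasing for $n\ge M$. Also $D(M)\le\binom M2$.

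Let $L=6ks^2$, and suppose that $m>M$ and $D(m-1)=D(m+L)$. Then~(\ref{rec}) holds for $m\le n\le m+L$, so Claims~\ref{opt} and~\ref{keep} hold in this range with $m$ in place of $N$. If an optimal graph on $m+L$ vertices had a copy of $F$ with center $v$, then $L$ deletions would give an optimal graph on $m$ vertices in which $v$ has degree at least
$$d_{m+L}=d_m+6ks(s-1)\ge d_{m-1}+3ks\cdot s.$$
Lemmas~\ref{greedy} and~\ref{cheap} would give $c(v)<d_m$ in that graph, contradicting~(\ref{rec}) and Lemma~\ref{cost}. So the conclusion of Theorem~\ref{main} holds for $n=m+L$, and $D(m-1)=D(m+L)=0$.

It follows that $D$, while positive, drops at least once in every $L+1$ steps. Hence $D(n)=0$ for $n\ge M+(L+1)\binom M2$. By the previous paragraph, we may take
$$n_1=M+(L+1)\left(\binom M2+1\right)=O(k^7r^{18}).$$

\end{document}
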